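\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}
\def\CC{{\mathbb C}}
\def\ZZ{{\mathbb Z}}
\def\p{\partial}

\begin{document}
\title[Good basic invariants by rescaling]
{Good basic invariants and Frobenius structures by rescaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof of Satake's theorem that the good
basic invariants of a finite real reflection group are flat and that their
Taylor coefficients determine the Frobenius multiplication. We rescale the
quotient map at a regular eigenvector and obtain a polynomial identity in
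one parameter. Its constant term gives the flatness, and its linear term
gives Satake's formula.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Aim and results of the paper}
Let $V$ be the complexified reflection representation of an irreducible
finite real reflection group $G$ with Coxeter number $h$. The orbit space
$V/G$ carries the flat metric of Saito \cite{Saito} and the Frobenius
multiplication of Dubrovin \cite{Dubrovin}. Satake \cite{Satake} defined
\emph{good} basic invariants by a condition on their Taylor expansions at a
suitable regular vector $q$, for instance an eigenvector of a Coxeter
transformation. He proved that
\begin{enumerate}
\item good basic invariants exist, and their span is independent of all
choices \cite[Corollary 7.3]{Satake};
\item their Taylor coefficients at $q$ give an explicit formula for the
intersection form $I_G^*$ \cite[Theorem 7.5]{Satake};
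\item they are flat, and the same coefficients give the structure constants
of the multiplication \cite[Corollary 8.5]{Satake}.
\end{enumerate}
The central result is (ii). Satake writes $I_G^*$ with undetermined
coefficients and computes them in seven lemmas by evaluating higher
derivatives at $q$. He proves the independence in (i) separately, from
Springer's conjugacy theorem \cite{Springer}. Konishi and Minabe \cite{KM}
extended these results to duality groups. They use Leibniz rule computations
at $q$ and the natural Saito structure of \cite{KMS}.

Our aim is to derive (i)--(iii) from one identity. We rescale arbitrary
basic invariants $x^\alpha$ at $q$ and obtain polynomials $X^\alpha$ on $V$
which depend polynomially on a parameter $t$. Let
$I^{\alpha\beta}=I_G^*(dx^\alpha,dx^\beta)$ and let $e$ be the unit field.
The chain rule gives
\begin{equation}\label{intro}
I^*(dX^\alpha,dX^\beta)=(eI^{\alpha\beta})[X]+t\,I^{\alpha\beta}[X],
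\end{equation}
where $I^*$ is the constant metric of $V$ and $[X]$ means that $X$ is
substituted for $x$. Goodness says exactly that the $X^\alpha$ are linear at
$t=0$. The coefficient of $t^0$ in \eqref{intro} then gives the flatness,
and the coefficient of $t^1$ gives (ii). This replaces the seven lemmas. The
independence in (i) follows from the flatness, so no conjugacy theorem is
needed.

The sections are arranged as follows. In Section 2 we construct the
$X^\alpha$. In Section 3 we use them to obtain good basic invariants.
In Section 4 we compute the dihedral case. In Section 5 we prove
\eqref{intro} and Satake's formula (Theorem \ref{main}), using no result on
Frobenius structures. In Section 6 we deduce the remaining assertions
(Corollary \ref{final}). As a supplement, we recover the potential vector
field of \cite{KM} for real groups. We do not treat non-real groups.

\subsection{Acknowledgement of earlier work}
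Admissible triplets, the morphism $\psi$, good basic invariants and the
congruence behind Lemma \ref{rescale} are due to Satake \cite{Satake}.
Evaluation at $q$ goes back to Saito's proof that his metric is
nondegenerate. Dubrovin showed that translation along $e$ turns the
intersection form into a flat pencil
\cite[Lemma 1.2, Corollary 2.1]{Dubrovin}. The flat coordinates of this
pencil are the periods (see \cite{duality}), and it is a familiar idea to
expand them for large values of the pencil parameter. Proposition
\ref{standard} is standard, and we prove it for completeness. What we add is
the identity \eqref{intro} for the rescaled quotient map and the resulting
proof of Satake's theorem.

\section{Rescaling of the basic invariants}

\subsection{Admissible triplet}
Put $n=\dim V$. We use the following classical facts
\cite[Ch.~V, \S\S5--6]{Bourbaki}. The algebra $\CC[V]^G$ has algebraically
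independent homogeneous generators $x=(x^1,\dots,x^n)$, called \emph{basic
invariants}, of degrees
\[
2=d_1\le\dots\le d_{n-1}<d_n=h .
\]
A Coxeter transformation has an eigenvector with eigenvalue
$\exp(2\pi\sqrt{-1}/h)$ at which the Jacobian of $x$ does not vanish. Hence
triplets of the following kind exist.

\begin{defn}[\cite{Satake}]
Let $g\in G$, $q\in V$, and let $\zeta$ be a primitive $h$-th root of unity.
\begin{enumerate}
\item The triplet $(g,\zeta,q)$ is \emph{admissible} if $gq=\zeta q$ and the
differentials $(dx^1)_q,\dots,(dx^n)_q$ form a basis of $V^*$.
\item A basis $z=(z^1,\dots,z^n)$ of $V^*$ is \emph{$g$-homogeneous} if
$z^\alpha(g^{-1}v)=\zeta^{d_\alpha-1}z^\alpha(v)$ for all $\alpha$ and
$v\in V$.
\item We call $x$ \emph{compatible} with $z$ if $(dx^\alpha)_q=z^\alpha$ for
all $\alpha$.
\end{enumerate}
\end{defn}

Fix any admissible triplet and put $\sigma=\zeta g^{-1}$. Then
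\begin{equation}\label{sigma}
\sigma q=q,\qquad x^\alpha(\sigma v)=\zeta^{d_\alpha}x^\alpha(v),
\end{equation}
and $z$ is $g$-homogeneous if and only if
$z^\alpha(\sigma v)=\zeta^{d_\alpha}z^\alpha(v)$. Differentiating
\eqref{sigma} at $q$ shows that the $(dx^\alpha)_q$ form a $g$-homogeneous
basis. Thus every $x$ is compatible with some $g$-homogeneous basis.

Evaluating \eqref{sigma} at $q$ gives $x^\alpha(q)=0$ for $\alpha<n$. Since
$q\ne0$, the numbers $(dx^\alpha)_q(q)=d_\alpha x^\alpha(q)$ are not all
zero, so $x^n(q)\ne0$. We put
\[
e:=x^n(q)\frac{\p}{\p x^n}.
\]

\subsection{The polynomials $X^\alpha$}
For $s\in\CC$, let $\rho(s)\in\mathrm{End}(V)$ act as $s^k$ on the
$\zeta^k$-eigenspace of $\sigma$, where $1\le k\le h$. Then
$\rho(\zeta s)=\sigma\rho(s)$, and every $g$-homogeneous basis $z$ satisfies
\[
z^\alpha(\rho(s)v)=s^{d_\alpha}z^\alpha(v).
\]
We use multi-indices $a\in\ZZ_{\ge0}^n$ and call
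$d\cdot a=\sum_\alpha d_\alpha a_\alpha$ the \emph{weight} of $z^a$.

\begin{lem}\label{rescale}
There are unique polynomials
$X^\alpha=\sum_{j\ge0}t^jX^\alpha_j\in\CC[V][t]$ such that
\begin{equation}\label{X}
x^\alpha(q+\rho(s)v)=x^\alpha(q)+s^{d_\alpha}X^\alpha(v,t),\qquad t=s^h .
\end{equation}
In any $g$-homogeneous basis $z$ we have
\begin{equation}\label{Taylor}
X_j^\alpha=\sum_{d\cdot a=d_\alpha+jh}
\frac1{a!}\frac{\p^ax^\alpha}{\p z^a}(q)\,z^a .
\end{equation}
\end{lem}
\begin{proof}
The polynomial $P(s)=x^\alpha(q+\rho(s)v)-x^\alpha(q)$ vanishes at $s=0$,
and $P(\zeta s)=\zeta^{d_\alpha}P(s)$ by \eqref{sigma}. So the exponents of
$s$ in $P$ are positive and congruent to $d_\alpha$ modulo $h$. As
$d_\alpha\le h$, they have the form $d_\alpha+jh$ with $j\ge0$. Taylor's
formula gives \eqref{Taylor}.
\end{proof}

\section{The isomorphism $\psi$ and good basic invariants}

\subsection{The morphism $\psi$}
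Define a $\CC$-algebra homomorphism by
\[
\psi:\CC[V]^G\to\CC[V],\qquad x^\alpha\mapsto X_0^\alpha .
\]
By \eqref{X}, it sends $x^a$ to the part of weight $d\cdot a$ of the Taylor
expansion of $(x-x(q))^a$ at $q$. So it is the morphism $\psi[g,\zeta,q]$ of
\cite{Satake}, and it takes degree to weight.

\begin{prop}
The morphism $\psi$ is an isomorphism and is independent of the choice
of $x$.
\end{prop}
\begin{proof}
Take $z^\alpha=(dx^\alpha)_q$. By \eqref{Taylor}, $X_0^\alpha-z^\alpha$ is a
polynomial in those $z^\beta$ with $d_\beta<d_\alpha$. Such a triangular
substitution is invertible.

A homogeneous invariant $f$ of degree $m$ with $0<m\le h$ is a linear
combination of $x^n$ and of monomials in $x^1,\dots,x^{n-1}$. The latter
invariants vanish at $q$, so \eqref{X} gives
\[
\psi(f)(v)=\lim_{s\to0}s^{-m}\bigl(f(q+\rho(s)v)-f(q)\bigr).
\]
The right side does not involve $x$, and such $f$ generate $\CC[V]^G$.
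\end{proof}

\subsection{Good basic invariants}
\begin{defn}[\cite{Satake}]
A set of basic invariants is \emph{good} if it is a basis of
$\psi^{-1}(V^*)$, that is, if every $X_0^\alpha$ is linear.
\end{defn}

The linear part of $X_0^\alpha$ is $(dx^\alpha)_q$. Hence, for a
$g$-homogeneous basis $z$,
\begin{equation}\label{good}
x\text{ is good and compatible with }z
\iff X_0^\alpha=z^\alpha\quad(1\le\alpha\le n).
\end{equation}
For each $z$ there is exactly one such set, namely
$x^\alpha=\psi^{-1}(z^\alpha)$.

\section{Example}\label{example}
Let $G$ be the dihedral group of order $2h$, $h\ge3$, with basic invariants
\[
x^1=z^1z^2,\qquad x^2=\frac{(z^1)^h+(z^2)^h}{h}.
\]
Take $g=\mathrm{diag}(\zeta^{-1},\zeta)$ and $q=(0,1)$. Substituting
$(s^2z^1,\,1+s^hz^2)$ for $(z^1,z^2)$, we find
\[
X^1=z^1+t\,z^1z^2,\qquad
X^2=z^2+t\Bigl(\frac{(z^1)^h}{h}+\frac{h-1}{2}(z^2)^2\Bigr)+O(t^2).
\]
So $x$ is good and compatible with $z$.

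\section{Good basic invariants and Bilinear form}

\subsection{Bilinear form}
Let $I^*$ be a $G$-invariant nondegenerate symmetric bilinear form on $V^*$.
For a $g$-homogeneous basis $z$ and $f,f'\in\CC[V]$, put
\[
\eta^{\gamma\delta}:=I^*(z^\gamma,z^\delta),\qquad
I^*(df,df'):=\sum_{\gamma,\delta}\eta^{\gamma\delta}
\frac{\p f}{\p z^\gamma}\frac{\p f'}{\p z^\delta}.
\]
Invariance under $g$ gives
$\eta^{\gamma\delta}=\zeta^{d_\gamma+d_\delta-2}\eta^{\gamma\delta}$. Since
$0<d_\gamma+d_\delta-2<2h$, we have
\begin{equation}\label{eta}
\eta^{\gamma\delta}=0\quad\text{unless}\quad d_\gamma+d_\delta=h+2 .
\end{equation}
The \emph{intersection form} $I_G^*$ on $V/G$ has the components
\[
I^{\alpha\beta}=I_G^*(dx^\alpha,dx^\beta):=I^*(dx^\alpha,dx^\beta),
\]
which are homogeneous invariants of degree $d_\alpha+d_\beta-2$.

\subsection{The rescaling identity}
For $f\in\CC[V]^G$ and an $n$-tuple $Y$, let $f[Y]$ be the result of writing
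$f$ as a polynomial in $x$ and substituting $Y$ for $x$. Differentials are
taken with $t$ fixed.

\begin{prop}\label{key}
For any set of basic invariants, we have in $\CC[V][t]$
\begin{equation}\label{identity}
I^*(dX^\alpha,dX^\beta)=(eI^{\alpha\beta})[X]+t\,I^{\alpha\beta}[X].
\end{equation}
\end{prop}
\begin{proof}
Put $m=d_\alpha+d_\beta-2$. We evaluate $I^{\alpha\beta}$ at
$p=q+\rho(s)v$, $s\ne0$, in two ways. Differentiating \eqref{X} in $v$ gives
\begin{equation}\label{chain}
\frac{\p x^\alpha}{\p z^\gamma}(p)
=s^{d_\alpha-d_\gamma}\frac{\p X^\alpha}{\p z^\gamma}.
\end{equation}
With \eqref{eta}, this shows that
$I^{\alpha\beta}(p)=s^{m-h}I^*(dX^\alpha,dX^\beta)$.

On the other hand, a homogeneous invariant $f$ of degree $k<2h$ is at most
linear in $x^n$. Since $x(q)=(0,\dots,0,x^n(q))$, we get
$f[x(q)+Y]=(ef)[Y]+f[Y]$. Taking $Y^\gamma=s^{d_\gamma}X^\gamma$ gives
\begin{equation}\label{shift}
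f(p)=s^{k-h}\bigl((ef)[X]+t\,f[X]\bigr).
\end{equation}
Apply this to $f=I^{\alpha\beta}$ and cancel $s^{m-h}$.
\end{proof}

\subsection{Satake's formula}
We put
\[
\p_\alpha:=\frac{\p}{\p x^\alpha},\qquad
\p^\alpha:=\sum_\gamma\eta^{\alpha\gamma}\p_\gamma,\qquad
\alpha^*:=n+1-\alpha,
\]
and collect the Taylor coefficients of weight $d_\alpha+h$ in the invariant
\begin{equation}\label{R}
R^\alpha:=\sum_{d\cdot a=d_\alpha+h}
\frac1{a!}\frac{\p^ax^\alpha}{\p z^a}(q)\,x^a .
\end{equation}

\begin{thm}[{cf.\ \cite[Theorem 7.5]{Satake}}]\label{main}
Let $x$ be good and compatible with a $g$-homogeneous basis $z$. Then
\begin{equation}\label{two}
eI^{\alpha\beta}=\eta^{\alpha\beta},\qquad
I^{\alpha\beta}=\p^\alpha R^\beta+\p^\beta R^\alpha .
\end{equation}
In particular, if $\eta^{\alpha\beta}=\delta_{\alpha+\beta,n+1}$ for all
$\alpha,\beta$, then
\begin{equation}\label{Satake}
I^{\alpha\beta}=\delta_{\alpha+\beta,n+1}\frac{x^n}{x^n(q)}
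+\sum_{\substack{b_n=0\\ d\cdot b=d_\alpha+d_\beta-2}}\frac1{b!}
\left[\frac{\p^b}{\p z^b}\left(
\frac{\p x^\alpha}{\p z^{\beta^*}}+\frac{\p x^\beta}{\p z^{\alpha^*}}
\right)\right](q)\,x^b .
\end{equation}
\end{thm}
\begin{proof}
By \eqref{good} and \eqref{Taylor},
$X^\alpha=z^\alpha+tR^\alpha[z]+O(t^2)$. So \eqref{identity} reads
\[
\eta^{\alpha\beta}+t\,(\p^\alpha R^\beta+\p^\beta R^\alpha)[z]
\equiv(eI^{\alpha\beta})[X]+t\,I^{\alpha\beta}[z]\pmod{t^2}.
\]
At $t=0$ we get $(eI^{\alpha\beta})[z]=\eta^{\alpha\beta}$. The $z^\gamma$
are algebraically independent, so $eI^{\alpha\beta}$ is the constant
$\eta^{\alpha\beta}$. The first terms on the two sides therefore cancel, and
the coefficient of $t$ gives the second equation of \eqref{two}.

Formula \eqref{Satake} is \eqref{two} written in monomials. By the first
equation, the only term of $I^{\alpha\beta}$ containing $x^n$ is
$\eta^{\alpha\beta}x^n/x^n(q)$. The other terms are read off from the second
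equation and \eqref{R}, since now $\p^\beta=\p_{\beta^*}$ and
$d_{\beta^*}=h+2-d_\beta$ by \eqref{eta}.
\end{proof}

For instance, in Section \ref{example} we have $R^1=x^1x^2$ and
$R^2=\frac1h(x^1)^h+\frac{h-1}2(x^2)^2$. With $\eta^{12}=1$, the theorem
gives $I^{11}=2x^1$, $I^{12}=hx^2$ and $I^{22}=2(x^1)^{h-1}$, as one can
also check directly.

\section{Good basic invariants and Frobenius structure}

\subsection{Frobenius structure}
All tensors on $V/G=\mathrm{Spec}\,\CC[V]^G$ are taken to be polynomial. Let
$E=\sum_\alpha(d_\alpha/h)x^\alpha\p_\alpha$ be the Euler field. For a metric
$J$, we write $J^*$ both for the dual metric and for the induced map from
$1$-forms to vector fields. The following theorem defines the structure to
which Satake's result refers.

\begin{thm}[{Saito \cite{Saito}, Dubrovin \cite[Theorem 1]{Dubrovin}}]
There are a flat metric $J$ on $V/G$, with Levi-Civita connection $\nabla$,
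and a commutative associative $\CC[V]^G$-bilinear multiplication $\circ$ of
vector fields, with unit $e$, such that
\begin{itemize}
\item[(a)] $J(Y\circ Z,W)=J(Y,Z\circ W)$,
\item[(b)] $(\nabla_Y\circ)(Z,W)$ is symmetric in $Y,Z,W$,
\item[(c)] $\nabla e=0$,
\item[(d)] $\mathrm{Lie}_E(\circ)=\circ$ and
$\mathrm{Lie}_EJ=(1+2/h)J$,
\item[(e)] $J(E,J^*\omega\circ J^*\omega')=I_G^*(\omega,\omega')$
\end{itemize}
for all vector fields $Y,Z,W$ and $1$-forms $\omega,\omega'$. The structures
with these properties and an arbitrary unit are exactly
$(c^{-1}J,c^{-1}\circ,ce)$ with $c\in\CC^\times$.
\end{thm}

All these structures have the same connection $\nabla$. A set of basic
invariants is called \emph{flat} if $\nabla dx^\alpha=0$ for all $\alpha$.
Equivalently, all the $J^*(dx^\alpha,dx^\beta)$ are constant.

\begin{prop}\label{standard}
We have $J^*(dx^\alpha,dx^\beta)=eI^{\alpha\beta}$. If $x$ is flat, then
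\[
J^*dx^\alpha\circ J^*dx^\beta
=\frac{h}{d_\alpha+d_\beta-2}\,J^*dI^{\alpha\beta}.
\]
\end{prop}
\begin{proof}
Put $A=J^*dx^\alpha$, $B=J^*dx^\beta$ and
$\theta(Z)=J(Z,A\circ B)=J(Z\circ A,B)$. Then $\theta(e)=J(A,B)$, and
$\theta(E)=I^{\alpha\beta}$ by (e).

By (c), $\mathrm{Lie}_e=\nabla_e$ on tensors. So $\mathrm{Lie}_e$ kills $J$.
It kills $\circ$ because $(\nabla_e\circ)(Y,Z)=(\nabla_Y\circ)(e,Z)=0$, and
it kills $dx^\gamma$ because $ex^\gamma$ is constant. Hence
$\mathrm{Lie}_e\theta=0$, and
$eI^{\alpha\beta}=\theta([e,E])=\theta(e)=J(A,B)$.

If $x$ is flat, then $(\nabla_Y\theta)(Z)=J((\nabla_Y\circ)(Z,A),B)$ is
symmetric in $Y,Z$, so $d\theta=0$. By (d),
$\mathrm{Lie}_EA=\frac{d_\alpha-h-2}{h}A$, and likewise for $B$. Cartan's
formula and (d) now give
$dI^{\alpha\beta}=\mathrm{Lie}_E\theta=\frac{d_\alpha+d_\beta-2}{h}\theta$.
\end{proof}

\subsection{Flatness and structure constants}
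Write $\p_\alpha\circ\p_\beta=\sum_\gamma C_{\alpha\beta}^\gamma\p_\gamma$.

\begin{cor}[{cf.\ \cite[Corollaries 7.3 and 8.5]{Satake}}]\label{final}
Let $x$ be good and compatible with a $g$-homogeneous basis $z$, and take the
Frobenius structure with unit $e=x^n(q)\p_n$.
\begin{enumerate}
\item We have $J^*(dx^\alpha,dx^\beta)=\eta^{\alpha\beta}$ and
\[
\p^\alpha\circ\p^\beta=\frac{h}{d_\alpha+d_\beta-2}
\sum_\gamma(\p^\gamma I^{\alpha\beta})\,\p_\gamma ,
\]
where $I^{\alpha\beta}$ is given by Taylor coefficients as in Theorem
$\ref{main}$. In particular, if
$\eta^{\alpha\beta}=\delta_{\alpha+\beta,n+1}$ for all $\alpha,\beta$, then
\[
J(\p_\alpha,\p_\beta)=\delta_{\alpha+\beta,n+1},\qquad
C_{\alpha\beta}^\gamma=\frac{h}{d_{\alpha^*}+d_{\beta^*}-2}\,
\p_{\gamma^*}I^{\alpha^*\beta^*}.
\]
\item The space $\psi^{-1}(V^*)$ is independent of the admissible triplet.
A set of basic invariants is good if and only if it is flat.
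\item The isomorphism $V\to V/G$ defined by $\psi$ is an isometry from the
metric dual to $I^*$ to the metric $J$.
\end{enumerate}
\end{cor}
\begin{proof}
By Proposition \ref{standard} and Theorem \ref{main},
$J^*(dx^\alpha,dx^\beta)=\eta^{\alpha\beta}$. So $x$ is flat and
$J^*dx^\alpha=\p^\alpha$, and the second part of Proposition \ref{standard}
gives (i). Since $x$ is flat,
\[
\psi^{-1}(V^*)=\bigoplus_\alpha\CC x^\alpha
=\{f\in\CC[V]^G\mid\nabla df=0,\ f(0)=0\}.
\]
The last space does not involve the triplet, which proves (ii). Finally,
$\psi(x^\alpha)=z^\alpha$, and in these coordinates both dual metrics have
the matrix $(\eta^{\alpha\beta})$. This proves (iii).
\end{proof}

\subsection{Potential vector field}
The proof of Satake's theorem is now complete. The same rescaling also gives
the following formula, due to Konishi and Minabe up to the normalization of
the unit. Here we use Solomon's theorem \cite{Solomon} that the $dx^\mu$ form
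a $\CC[V]^G$-basis of the $G$-invariant polynomial $1$-forms on $V$.

\begin{prop}[cf.\ \cite{KM}]
In the situation of Corollary $\ref{final}$,
\[
C_{\alpha\beta}^\gamma=\frac{h}{d_\gamma-1}\,\p_\alpha\p_\beta R^\gamma .
\]
\end{prop}
\begin{proof}
Put $m=d_\alpha+d_\beta-2$. As in \cite[Lemma 2.1]{Dubrovin}, consider the
invariant $1$-form
\[
\omega:=\sum_{\gamma,\delta}\eta^{\gamma\delta}
\frac{\p x^\alpha}{\p z^\gamma}\,
d\Bigl(\frac{\p x^\beta}{\p z^\delta}\Bigr)=\sum_\mu\Gamma_\mu\,dx^\mu ,
\]
where $\Gamma_\mu$ is a homogeneous invariant of degree $m-d_\mu$. Pull this
equation back by $v\mapsto q+\rho(s)v$. By \eqref{eta}, \eqref{chain} and
\eqref{shift}, after cancelling $s^{m-h}$ we get
\[
\sum_{\gamma,\delta}\eta^{\gamma\delta}
\frac{\p X^\alpha}{\p z^\gamma}\,
d\Bigl(\frac{\p X^\beta}{\p z^\delta}\Bigr)
=\sum_\mu\bigl((e\Gamma_\mu)[X]+t\,\Gamma_\mu[X]\bigr)\,dX^\mu .
\]
The left side is $t\,d\bigl((\p^\alpha R^\beta)[z]\bigr)+O(t^2)$. So the
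constant term gives $e\Gamma_\mu=0$, and then the coefficient of $t$ gives
$\omega=d(\p^\alpha R^\beta)$. Contracting with
$\sum_\gamma z^\gamma\,\p/\p z^\gamma$ yields
$(d_\beta-1)I^{\alpha\beta}=m\,\p^\alpha R^\beta$. By Corollary
\ref{final}\,(i),
\[
J(\p^\alpha\circ\p^\beta,\p^\gamma)
=\frac{h}{d_\beta-1}\,\p^\alpha\p^\gamma R^\beta .
\]
The left side is symmetric in $\beta,\gamma$, so we may exchange them on the
right. Lowering the indices $\alpha,\beta$ gives the result.
\end{proof}

\end{document}
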